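\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}

\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Div}{div}

\title{A short proof of the extrinsic Penrose inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M.~Eichmair and T.~Koerber have proven G.~Huisken's conjecture that $m\geq\sqrt{|D|/\pi}$ for every mean convex asymptotically flat support surface in $\mathbb{R}^3$ with exterior mass $m$ and outermost free boundary minimal surface $D$, with equality only for the half-catenoid. We give a short proof of their theorem, including the case of equality. We keep their variational problem, but we study its minimum value instead of following its minimizers to infinity. Reilly's formula bounds this value from above in terms of $|D|$, and Jensen's inequality bounds it from below in terms of $m$. The proof needs no minimal foliations, no curvature estimates, no isoperimetric inequality, and no information on the topology of the surfaces involved.
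\end{abstract}

\maketitle

\section{Introduction}

The Riemannian Penrose inequality of G.~Huisken and T.~Ilmanen \cite{HI} and H.~Bray \cite{Bray} bounds the mass of an asymptotically flat 3-manifold with nonnegative scalar curvature from below in terms of the area of its horizon. G.~Huisken has proposed a counterpart for surfaces in $\mathbb{R}^3$, in which mean curvature takes the place of scalar curvature and the catenoid that of the Schwarzschild manifold; see A.~Volkmann's thesis \cite[p.~38]{Volkmann}. This conjecture has been settled by M.~Eichmair and T.~Koerber \cite{EK}. Our purpose here is to give a simpler proof of their result.

We use the setting of \cite{EK}. Let $S\subset\mathbb{R}^3$ be a smooth, connected, properly embedded surface without boundary. It is called an asymptotically flat support surface if it has integrable mean curvature and agrees, outside a compact set, with the graph of a function $\psi\in C^\infty(\mathbb{R}^2)$ with
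\begin{equation}\label{decay}
|\nabla\psi(y)|+|y|\,|\nabla^2\psi(y)|=O(|y|^{-\tau})\qquad\text{for some }\tau>1/2.
\end{equation}
We write $M$ for the component of $\mathbb{R}^3\setminus S$ that lies above this graph near infinity, $\nu$ for the outward unit normal of $M$, and $H=\Div_S\nu$ for the mean curvature. The exterior mass is defined by
\[
m=\lim_{r\to\infty}\frac{1}{2\pi r}\int_{\{|y|=r\}}\langle y,\nabla\psi\rangle.
\]

Compact surfaces in $\bar M$ are taken to be smooth and embedded and to meet $S$ exactly along their boundary. Let $D\subset\bar M$ be a nonempty compact minimal surface that meets $S$ orthogonally and whose boundary bounds a bounded open subset of $S$. The exterior region $M'$ is the unbounded component of $M\setminus D$, and the exterior surface $S'$ is the closure of the unbounded component of $S\setminus\partial D$. As is implicit in \cite{EK}, it is understood that $\partial M'=S'\cup D$ and $\partial S'=\partial D$. One calls $D$ an outermost free boundary minimal surface if it contains every compact minimal surface in $\bar M'$ that meets $S$ orthogonally. The model is the half-catenoid of mass $m>0$,
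\begin{equation}\label{half catenoid}
\{(y,x_3)\in\mathbb{R}^2\times[0,\infty):|y|=m\cosh(x_3/m)\},
\end{equation}
together with the flat disk that spans its neck.

\begin{thm}[{\cite[Theorem 3]{EK}}]\label{main}
Let $S$ be an asymptotically flat support surface of exterior mass $m$, and let $D$ be an outermost free boundary minimal surface. If $H\geq0$ on the exterior surface $S'$, then
\[
m\geq\sqrt{\frac{|D|}{\pi}}.
\]
Equality holds if and only if $S'$ is a translate of the half-catenoid \eqref{half catenoid}.
\end{thm}

\begin{rema}
The surface $D$ may be disconnected, and nothing is assumed about the genus of $S$ or $D$. The only deep result that we quote is J.~Taylor's regularity theorem for capillary surfaces \cite{Taylor}, stated as Theorem \ref{taylor} below. It is used in \cite{EK} as well. No result of \cite{EK} enters the proof.
\end{rema}

\subsection*{Outline of related results}
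Building on T.~Marquardt's work on inverse mean curvature flow with free boundary \cite{Marquardt}, T.~Koerber \cite{Koerber} has obtained the weaker bound $m\geq\sqrt{|D|/(2\pi)}$ for connected $D$. The doubling construction of \cite{EKdoubling} extends this bound to disconnected $D$.

The proof of the sharp bound in \cite{EK} uses minimal capillary surfaces, following a suggestion of S.~Brendle. For $\beta\in(0,1)$, one minimizes area minus $\beta$ times wetted area among surfaces that enclose $D$. The central discovery of \cite{EK} is that the free energy mass
\begin{equation}\label{fem}
\sqrt{(1-\beta^2)\,|\Sigma_\beta|/\pi}
\end{equation}
of the minimizers $\Sigma_\beta$ is nondecreasing in $\beta$. There, the existence of $\Sigma_\beta$ rests on two foliations by minimal surfaces, one near $D$ and one near infinity. The monotonicity is derived from the Gauss--Bonnet theorem, the sharp isoperimetric inequality for minimal surfaces, and smooth compactness of the minimizers, which requires curvature estimates. To compare \eqref{fem} with $m$, it is shown that $\Sigma_\beta$ leaves every compact set as $\beta\to1$, by means of auxiliary Plateau problems and the proof of the half-space theorem. The case of equality is reduced to R.~Osserman's characterization of the catenoid.

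C.~Li \cite{Li} has recently extended the inequality to support surfaces with further ends and no prescribed horizon. That proof invokes the monotonicity and the asymptotic analysis of \cite{EK}.

\subsection*{Outline of our approach}
We take the variational problem and the quantity \eqref{fem} from \cite{EK}. Our main object is the minimum $E(\beta)$ of the free energy, a concave function of one variable. For the half-catenoid, $E(\beta)=\pi m^2(1-\beta\artanh\beta)$. In general, we show that
\begin{equation}\label{two bounds}
(|D|-o(1))\artanh\beta\leq-E(\beta)\leq(\pi m^2+o(1))\artanh\beta\qquad\text{as }\beta\to1.
\end{equation}

The second inequality is the main simplification. The divergence theorem gives
\[
-E(\beta)\leq\int_S(\beta+\langle\nu,e_3\rangle)_+,
\]
and the right-hand side involves only $S$. We estimate it by writing $\psi$ as a logarithmic potential and applying Jensen's inequality, in the way that H.~Brezis and F.~Merle \cite{BM} estimate exponential integrals. Thus we never need to know where $\Sigma_\beta$ lies; see Section \ref{sec:asymptotics}.

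The first inequality follows from the monotonicity of \eqref{fem}, which we prove in a different way. We vary $\Sigma_\beta$ with normal speed
\[
\sqrt{|\nabla u|^2-2u},\qquad\text{where }\Delta u=2\text{ on }\Sigma_\beta\text{ and }u=0\text{ on }\partial\Sigma_\beta.
\]
This is the square root of H.~Weinberger's $P$-function \cite{Weinberger}. R.~Reilly's formula, applied to $u$ as in \cite{Reilly}, gives the sharp bound for the second variation whatever the topology of $\Sigma_\beta$. By concavity, the resulting differential inequality is only needed almost everywhere, so smooth compactness of the minimizers plays no role; see Section \ref{sec:monotonicity}.

To construct the minimizers, we use round spheres as barriers and replace the obstacle $D$ by a potential; see Section \ref{sec:existence}. In the case of equality, we find that $S'$ contains a minimal piece that meets a plane at a constant angle along a circle, and this determines the catenoid; see Section \ref{sec:proof}.

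\section{Minimizers of the free energy}\label{sec:existence}

From now on, $S$ and $D$ are as in Theorem \ref{main}. In this section, we construct the surfaces $\Sigma_\beta$. The facts on sets of finite perimeter that we use are collected in Appendix \ref{app:perimeter}.

Let $\mathcal{F}$ be the class of bounded sets $F\subset M$ of finite perimeter, identified up to null sets. The region $\Omega_0=M\setminus\bar M'$ enclosed by $D$ belongs to $\mathcal{F}$. For $F\in\mathcal{F}$ with reduced boundary $\partial^*F$, let
\[
A(F)=|M\cap\partial^*F|,\qquad W(F)=S\cap\partial^*F,\qquad w(F)=|W(F)|-|W(\Omega_0)|,
\]
where $|\cdot|$ denotes area. For $\beta\in[0,1)$, the free energy and its minimum are
\[
J_\beta(F)=A(F)-\beta\,w(F)\qquad\text{and}\qquad E(\beta)=\inf\{J_\beta(F):\Omega_0\subset F\in\mathcal{F}\}.
\]
We call a set that attains this infimum a $\beta$-minimizer.

\begin{lem}\label{existence}
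Let $\beta_1\in(0,1)$. For every $\beta\in[0,\beta_1]$, there is a $\beta$-minimizer. All these minimizers lie in one ball.
\end{lem}

\begin{proof}
Fix $\gamma\in(\beta_1,1)$ and let $B_\lambda=\{x\in\mathbb{R}^3:|x+\gamma\lambda e_3|<\lambda\}$. Since $B_\lambda=\lambda B_1$ and $0\in B_1$, the spheres $\partial B_\lambda$, $\lambda>0$, foliate $\mathbb{R}^3\setminus\{0\}$. Let $Y$ be their outward unit normal. On $\partial B_\lambda$, we have
\[
Y(x)=\lambda^{-1}x+\gamma e_3,\qquad\Div Y=2\lambda^{-1}>0,\qquad|x|\leq2\lambda.
\]
By \eqref{decay}, $\nu\to-e_3$ and $\langle x,\nu\rangle=o(|x|)$ as $x\to\infty$ in $S$, so that $\langle Y,\nu\rangle\to-\gamma$. Choose $\lambda_0$ such that $\bar\Omega_0\subset B_{\lambda_0}$ and $\langle Y,\nu\rangle\leq-\beta_1$ on $S\setminus B_{\lambda_0}$. For $F\in\mathcal{F}$ and almost every $\lambda>\lambda_0$, the divergence theorem gives
\[
\int_{F\setminus B_\lambda}\Div Y\leq|(M\cap\partial^*F)\setminus B_\lambda|-\beta\,|W(F)\setminus B_\lambda|-|F\cap\partial B_\lambda|=J_\beta(F)-J_\beta(F\cap B_\lambda).
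\]
Hence every $\beta$-minimizer lies in $B_{\lambda_0}$, and there is a minimizing sequence of subsets of $B_{\lambda_0+1}$. By Lemma \ref{lsc}, a subsequence converges to a $\beta$-minimizer.
\end{proof}

\begin{prop}\label{regularity}
The only $0$-minimizer is $\Omega_0$. If $\beta\in(0,1)$ and $\Omega$ is a $\beta$-minimizer, then $\Sigma=\overline{M\cap\partial^*\Omega}$ is a smooth compact minimal surface in $\bar M'\setminus D$. Its unit normal $n$ pointing out of $\Omega$ satisfies $\langle n,\nu\rangle=-\beta$ on $\partial\Sigma$.
\end{prop}

\begin{proof}
Let $\beta\in[0,1)$ and let $\Omega$ be a $\beta$-minimizer. We first remove the constraint $\Omega_0\subset F$ by a device familiar from obstacle problems.

Since $D$ meets $S$ orthogonally, the unit normal of $D$ pointing out of $\Omega_0$ extends to a smooth compactly supported vector field $X$ on $\bar M$ that is tangent to $S$. Replacing $X$ by $2X/(1+|X|^2)$, we may assume that $|X|\leq1$. As $D$ is minimal and $|X|$ is maximal along $D$, we have $\Div X=\Div_DX+\frac12\,\partial_X|X|^2=0$ on $D$. The function $g$ that equals $-\Div X$ on $\bar\Omega_0$ and $0$ on $\bar M'$ is therefore Lipschitz. For every $F\in\mathcal{F}$, the divergence theorem and \eqref{submodular} give
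\[
-\int_Fg=\int_{F\cap\Omega_0}\Div X\leq A(F\cap\Omega_0)\leq A(F)+|D|-A(F\cup\Omega_0).
\]
Since $w(F)\leq w(F\cup\Omega_0)$, it follows that
\[
J_\beta(F)+\int_Fg\geq J_\beta(F\cup\Omega_0)-|D|\geq E(\beta)-|D|.
\]
All these inequalities are equalities for $F=\Omega$. Thus $\Omega$ minimizes the left-hand side among all $F\in\mathcal{F}$, and Theorem \ref{taylor} applies. Since $\Omega_0\subset\Omega$, the surface $\Sigma$ lies in $\bar M'$, where $g=0$. Hence $\Sigma$ is a smooth compact minimal surface with $\langle n,\nu\rangle=-\beta$ on $\partial\Sigma$.

If $\beta=0$, then $\Sigma\subset D$ because $D$ is outermost. The bounded set $\Omega$ thus has no boundary in the connected unbounded set $M'$, and so $\Omega=\Omega_0$.

Let $\beta>0$. The volume density of $\Omega$ at a point of $\partial\Sigma$ is $\arccos(\beta)/(2\pi)<1/4$, while that of $\Omega_0\subset\Omega$ at a point of $\partial D$ is $1/4$. Hence $\Sigma\cap\partial D=\emptyset$. If $\Sigma$ touched $D$ at an interior point, then, by the strong maximum principle, it would contain a component of $D$ and thus a point of $\partial D$. Therefore $\Sigma\cap D=\emptyset$.
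\end{proof}

\section{Reilly's formula and the free energy mass}\label{sec:monotonicity}

In this section, we show that the quantity \eqref{fem} is nondecreasing.

For each $\beta\in[0,1)$, choose any $\beta$-minimizer $\Omega_\beta$. Let $\Sigma_\beta$ be the corresponding surface, and abbreviate $A(\beta)=|\Sigma_\beta|$ and $w(\beta)=w(\Omega_\beta)$. By Proposition \ref{regularity}, $A(0)=|D|$ and $w(0)=0$. For $\beta<\beta'$, using each of $\Omega_\beta$ and $\Omega_{\beta'}$ as a competitor for the other, we obtain
\begin{equation}\label{comparison}
\beta\,(w(\beta')-w(\beta))\leq A(\beta')-A(\beta)\leq\beta'\,(w(\beta')-w(\beta)).
\end{equation}
Hence $w$ and $A$ are nondecreasing. In particular, $A\geq|D|>0$. Moreover, \eqref{comparison} says that the difference quotient of $E=A-\beta w$ over $[\beta,\beta']$ lies between $-w(\beta')$ and $-w(\beta)$, so that
\begin{equation}\label{E integral}
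E(\beta)=|D|-\int_0^\beta w.
\end{equation}

Let $\beta\in(0,1)$ and $\Sigma=\Sigma_\beta$. We denote the second fundamental form of $\Sigma$ by $h$, its outward co-normal by $\mu$, and the geodesic curvature of $\partial\Sigma$ by $k$. By Lemma \ref{variation}, the second variation of $J_\beta$ with normal speed $f$ is
\begin{equation}\label{Q}
Q(f)=\int_\Sigma\big(|\nabla f|^2-|h|^2f^2\big)+\int_{\partial\Sigma}\bigg(k-\frac{H}{\sqrt{1-\beta^2}}\bigg)f^2.
\end{equation}

\begin{lem}\label{test function}
There is $f\in C^\infty(\Sigma)$ with
\[
\int_{\partial\Sigma}f=2\,|\Sigma|\qquad\text{and}\qquad Q(f)\leq2\,|\Sigma|.
\]
The inequality is strict unless $\Sigma$ is a union of flat round disks and $H=0$ on $\partial\Sigma$.
\end{lem}

\begin{proof}
As $\Sigma$ is minimal, each of its components has nonempty boundary. Let $u\in C^\infty(\Sigma)$ solve $\Delta u=2$ with $u=0$ on $\partial\Sigma$. By the maximum principle and the Hopf lemma, $u<0$ in the interior and $\partial_\mu u>0$ on $\partial\Sigma$. Hence
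\[
f=\sqrt{|\nabla u|^2-2u}
\]
is smooth and positive, $|\nabla u|\leq f$, and $\int_{\partial\Sigma}f=\int_{\partial\Sigma}\partial_\mu u=2\,|\Sigma|$.

Let $T=\nabla^2u-\operatorname{Id}$, so that $f\,\nabla f=T(\nabla u)$. Since $T$ is symmetric and trace-free, its eigenvalues are $\pm|T|/\sqrt2$. Consequently,
\[
|\nabla f|^2\leq\tfrac12\,|T|^2\qquad\text{and}\qquad|\nabla^2u|^2=2+|T|^2.
\]
The Gauss curvature of $\Sigma$ is $K=-\frac12|h|^2$. Reilly's formula \cite{Reilly}, that is, the integrated Bochner formula for a function that vanishes on the boundary, states that
\[
\int_{\partial\Sigma}k\,(\partial_\mu u)^2=\int_\Sigma\big((\Delta u)^2-|\nabla^2u|^2-K\,|\nabla u|^2\big).
\]
Thus $\int_{\partial\Sigma}kf^2\leq\int_\Sigma(2-|T|^2+\frac12|h|^2f^2)$. Inserting these estimates into \eqref{Q}, we find
\[
Q(f)\leq2\,|\Sigma|-\frac12\int_\Sigma\big(|T|^2+|h|^2f^2\big)-\frac{1}{\sqrt{1-\beta^2}}\int_{\partial\Sigma}Hf^2.
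\]
Since $\partial\Sigma\subset S'$, where $H\geq0$, this gives $Q(f)\leq2\,|\Sigma|$. Equality forces $H=0$ on $\partial\Sigma$ as well as $h=0$ and $T=0$. Each component of $\Sigma$ is then a planar domain on which $2u=|x-x_0|^2-r^2$ for some $x_0$ in its plane and some $r>0$. As $u$ vanishes on the boundary, the component is a round disk.
\end{proof}

\begin{lem}\label{differential inequality}
If $w$ is differentiable at $\beta\in(0,1)$, then
\[
(1-\beta^2)\,w'(\beta)\geq2A(\beta).
\]
If equality holds, then $\Sigma_\beta$ is a union of flat round disks and $H=0$ on $\partial\Sigma_\beta$.
\end{lem}

\begin{proof}
Let $f$ be as in Lemma \ref{test function}, and let $F_s$ be the variation of $\Omega_\beta$ with normal speed $f/\sqrt{1-\beta^2}$ given by Lemma \ref{variation}. Then
\[
J_\beta(F_s)=E(\beta)+\frac{Q(f)}{2(1-\beta^2)}\,s^2+o(s^2)\qquad\text{and}\qquad w(F_s)=w(\beta)+\frac{2A(\beta)}{1-\beta^2}\,s+o(s).
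\]
Since $\Sigma_\beta\cap\bar\Omega_0=\emptyset$, we have $\Omega_0\subset F_s$ for small $|s|$. Using \eqref{E integral}, we obtain
\[
E(\beta)-w(\beta)\,s-\tfrac12\,w'(\beta)\,s^2+o(s^2)=E(\beta+s)\leq J_\beta(F_s)-s\,w(F_s).
\]
Comparing the terms of order $s^2$ gives $(1-\beta^2)\,w'(\beta)\geq4A(\beta)-Q(f)$. Both claims now follow from Lemma \ref{test function}.
\end{proof}

\begin{prop}\label{monotonicity}
The function $\beta\mapsto(1-\beta^2)\,A(\beta)$ is nondecreasing on $[0,1)$.
\end{prop}

\begin{proof}
The monotone function $w$ is differentiable almost everywhere. At such a point, \eqref{comparison} and Lemma \ref{differential inequality} give $A'=\beta w'\geq2\beta A/(1-\beta^2)$. The increment of a nondecreasing function is at least the integral of its derivative. Thus, for $0\leq\beta_1<\beta_2<1$,
\[
\log A(\beta_2)-\log A(\beta_1)\geq\int_{\beta_1}^{\beta_2}\frac{2\beta}{1-\beta^2}\,d\beta=\log(1-\beta_1^2)-\log(1-\beta_2^2).\qedhere
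\]
\end{proof}

\section{A lower bound for the free energy}\label{sec:asymptotics}

In this section, we bound $E(\beta)$ from below in terms of the exterior mass.

Let $\rho=\Delta\psi/(2\pi)$. By \eqref{decay}, $\rho\to0$ at infinity and, on the graphical part of $S$,
\[
H=\Div\frac{\nabla\psi}{\sqrt{1+|\nabla\psi|^2}}=\Delta\psi+O(|y|^{-1-3\tau}).
\]
Hence $\rho\in L^1(\mathbb{R}^2)$. By the divergence theorem, $\int_{\mathbb{R}^2}\rho=m$.

\begin{lem}\label{potential}
We have $\psi(y)=(m+o(1))\log|y|$ as $y\to\infty$, and
\begin{equation}\label{gradient}
\nabla\psi(y)=\int_{\mathbb{R}^2}\frac{y-z}{|y-z|^2}\,\rho(z)\,dz.
\end{equation}
\end{lem}

\begin{proof}
Let $L(y,z)=\log(|y-z|/|z|)$ and $v(y)=\int_{\mathbb{R}^2}L(y,z)\,\rho(z)\,dz$. Then $\Delta v=\Delta\psi$, and $\nabla v$ is the right-hand side of \eqref{gradient}. For every $R>0$,
\[
|\nabla v(y)|\leq2\pi R\sup_{|z-y|<R}|\rho(z)|+R^{-1}\|\rho\|_{L^1},
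\]
so $\nabla v\to0$ at infinity. By Liouville's theorem, $\nabla\psi=\nabla v$.

The disk $\{|z-y|<1\}$ contributes $o(\log|y|)$ to $v(y)$ because $\rho\to0$. Outside this disk, we have $|L(y,z)|\leq\log(1+|y|)+\log(1+|z|^{-1})$. By dominated convergence, $v(y)/\log|y|\to m$.
\end{proof}

\begin{coro}\label{sign}
We have $m\geq0$.
\end{coro}

\begin{proof}
Otherwise $\psi\to-\infty$, so $x_3$ attains its maximum over $\partial M'=S'\cup D$ on a nonempty compact set $Z$. The open half-space above $Z$ misses $\partial M'$ and is therefore contained in $M'$. Since $M'$ has a right-angled edge along $\partial D$, it follows that $Z\cap\partial D=\emptyset$. It also follows that $\nu=-e_3$ on $Z\cap S'$. Now $\Delta x_3=0$ on $D$ and $\Delta x_3=-H\langle\nu,e_3\rangle\geq0$ on $S'$ near $Z$. By the strong maximum principle, $Z$ is open in $\partial M'$. This is impossible, because $\partial M'$ is connected and unbounded.
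\end{proof}

\begin{prop}\label{lower bound}
For every $a>m$, there is a constant $C$ such that, for all $\beta\in(0,1)$,
\[
E(\beta)\geq-\pi a^2\beta\artanh\beta-C.
\]
\end{prop}

\begin{proof}
The divergence theorem for $e_3$ on $\Omega_\beta$ gives $A(\beta)\geq-\int_{W(\Omega_\beta)}\langle\nu,e_3\rangle$. Since $w(\beta)\leq|W(\Omega_\beta)|$,
\begin{equation}\label{calibration}
-E(\beta)\leq\int_{W(\Omega_\beta)}(\beta+\langle\nu,e_3\rangle)\leq\int_S(\beta+\langle\nu,e_3\rangle)_+.
\end{equation}
On the graphical part of $S$, the last integrand times the area element is $G(|\nabla\psi|)\,dy$, where
\[
G(p)=\big(\beta\sqrt{1+p^2}-1\big)_+.
\]
The function $G$ is convex and nondecreasing on $[0,\infty)$.

Since $a>m\geq0$, we may choose $R$ so large that
\[
c=a-\int_{\{|z|\geq R\}}|\rho|\qquad\text{satisfies}\qquad c>\bigg|\int_{\{|z|<R\}}\rho\,\bigg|.
\]
The disk $\{|z|<R\}$ contributes $|y|^{-2}\,y\int_{\{|z|<R\}}\rho+O(|y|^{-2})$ to \eqref{gradient}. Hence there is $R'$, independent of $\beta$, such that, for $|y|\geq R'$,
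\[
|\nabla\psi(y)|\leq\frac{c}{|y|}+\int_{\{|z|\geq R\}}\frac{|\rho(z)|}{|y-z|}\,dz=\int_{\mathbb{R}^2}\frac{a}{|y-z|}\,d\sigma(z).
\]
Here, $\sigma=a^{-1}(c\,\delta_0+\mathbf{1}_{\{|z|\geq R\}}|\rho|\,dz)$ is a probability measure. By Jensen's inequality and Fubini's theorem,
\[
\int_{\{|y|\geq R'\}}G(|\nabla\psi|)\,dy\leq\int_{\mathbb{R}^2}\int_{\mathbb{R}^2}G\Big(\frac{a}{|y-z|}\Big)\,dy\,d\sigma(z)=2\pi\int_0^\infty\big(\beta\sqrt{r^2+a^2}-r\big)_+\,dr.
\]
With $r=a\sinh t$, the right-hand side becomes
\[
2\pi a^2\int_0^{\artanh\beta}(\beta\cosh t-\sinh t)\cosh t\,dt=\pi a^2\beta\artanh\beta.
\]
The remaining bounded part of $S$ contributes at most twice its area to \eqref{calibration}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

In this section, we combine Proposition \ref{monotonicity} with Proposition \ref{lower bound} and then examine the case of equality.

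\begin{proof}[Proof of the inequality]
Let $\beta_0\in(0,1)$ and $\ell=(1-\beta_0^2)\,A(\beta_0)$. By \eqref{E integral}, $E$ is locally Lipschitz with $E'=-w$ almost everywhere. By Proposition \ref{monotonicity}, for almost every $\beta>\beta_0$,
\[
\bigg(\frac{E(\beta)}{\beta}\bigg)'=-\frac{A(\beta)}{\beta^2}\leq-\frac{\ell}{1-\beta^2}.
\]
Hence $E(\beta)/\beta\leq-\ell\artanh\beta+O(1)$ as $\beta\to1$. By Proposition \ref{lower bound}, $\ell\leq\pi a^2$ for every $a>m$. Using Proposition \ref{monotonicity} once more, we arrive at
\begin{equation}\label{chain}
|D|=A(0)\leq(1-\beta^2)\,A(\beta)\leq\pi m^2\qquad\text{for all }\beta\in(0,1).
\end{equation}
Since $m\geq0$ by Corollary \ref{sign}, this proves that $m\geq\sqrt{|D|/\pi}$.
\end{proof}

\begin{proof}[The case of equality]
If $S'$ is a translate of \eqref{half catenoid}, then $\partial D$ is a circle of radius $m$. By the convex hull property, $D$ is the flat disk that it bounds, so $|D|=\pi m^2$.

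Conversely, suppose that $|D|=\pi m^2$. By \eqref{chain}, $A(\beta)=|D|/(1-\beta^2)$. By \eqref{comparison}, $w$ is differentiable on all of $(0,1)$ with $w'=A'/\beta=2A/(1-\beta^2)$. Lemma \ref{differential inequality} shows that, for every $\beta\in(0,1)$,
\begin{equation}\label{disks}
\Sigma_\beta\text{ is a union of flat round disks and }H=0\text{ on }\partial\Sigma_\beta.
\end{equation}
The surface $S^\circ=S'\setminus\partial D$ is connected. Let $W_\beta=(S^\circ\cap\bar\Omega_\beta)\setminus\partial\Sigma_\beta$. This is a bounded open subset of $S^\circ$ with area $w(\beta)>0$ and relative boundary $\partial\Sigma_\beta$.

\emph{Step 1: The sets $W_\beta$ increase with $\beta$, and $w(\beta)\to0$ as $\beta\to0$.}
The ordering is a standard consequence of \eqref{submodular}, which is also used for rigidity in \cite{Li}. Indeed, for $\beta<\beta'$,
\[
E(\beta)+E(\beta')\leq J_\beta(\Omega_\beta\cap\Omega_{\beta'})+J_{\beta'}(\Omega_\beta\cup\Omega_{\beta'})\leq E(\beta)+E(\beta')-(\beta'-\beta)\,|W_\beta\setminus W_{\beta'}|.
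\]
As both sets are smooth domains in $S^\circ$, we obtain $W_\beta\subset W_{\beta'}$.

By Lemma \ref{existence} and Lemma \ref{lsc}, $\Omega_\beta$ converges in $L^1$ along a sequence $\beta\to0$. Since $A(\beta)\to|D|$, the limit is a $0$-minimizer and hence equal to $\Omega_0$. Lower semicontinuity of $J_{1/2}$ now gives $|D|\leq|D|-\frac12\lim_{\beta\to0}w(\beta)$, so this limit is zero.

\emph{Step 2: $H=0$ on every $W_\beta$.}
Let $U\subset S^\circ$ be a bounded connected open set on which $H>0$. By \eqref{disks}, $U$ misses every $\partial\Sigma_\beta$, so $|U\cap W_\beta|$ only takes the values $0$ and $|U|$. By Step 1 and the continuity of $w$, this area is continuous in $\beta$ and tends to $0$ as $\beta\to0$. Hence $U\cap W_\beta=\emptyset$ for all $\beta$.

\emph{Step 3: $S'$ lies in a catenoid.}
Fix $p\in W_{1/2}$. For $\beta\geq1/2$, let $U_\beta$ be the component of $W_\beta$ that contains $p$. Its relative boundary in $S^\circ$ is nonempty and consists of components of $\partial\Sigma_\beta$. Let $\Gamma$ be one of them. By \eqref{disks}, $\Gamma$ is a circle, of radius $r$ say, and $S$ meets the plane of $\Gamma$ at the constant angle $\arccos\beta$ along $\Gamma$. Hence $\Gamma$ is a parallel of a catenoid $\mathcal{C}$ with neck radius $a=r\sqrt{1-\beta^2}$ that is tangent to $S$ along $\Gamma$. Continuing $U_\beta$ across $\Gamma$ by a collar in $\mathcal{C}$, we obtain a $C^{1,1}$ surface whose mean curvature vanishes almost everywhere. Such a surface is real analytic, and therefore $U_\beta\subset\mathcal{C}$.

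Since $\mathcal{C}$ contains a neighborhood of $p$ in $S$, it depends neither on $\Gamma$ nor on $\beta$. Thus the relative boundary of $U_\beta$ lies in the two parallels of $\mathcal{C}$ of radius $a/\sqrt{1-\beta^2}$, and these leave every compact set as $\beta\to1$. Any given path in $S^\circ$ that starts at $p$ is therefore contained in $U_\beta$ for $\beta$ close to $1$. It follows that $S'\subset\mathcal{C}$.

\emph{Step 4: $\partial D$ is the neck of $\mathcal{C}$.}
By \eqref{decay}, the axis of $\mathcal{C}$ is vertical. Since $m>0$, the end of $S$ is the upper end of $\mathcal{C}$ and $a=m$. After a translation, $\mathcal{C}=\{|y|=m\cosh(x_3/m)\}$ and $\langle\nu,e_3\rangle=-\tanh(x_3/m)$ on $S'$. The function $x_3$ is harmonic on $D$, and $\nu$ is the outward co-normal of $D$. Hence
\[
0\leq\int_D|\nabla x_3|^2=-\int_{\partial D}x_3\tanh(x_3/m).
\]
This forces $x_3=0$ on $\partial D$. Thus $\partial D$ is the neck of $\mathcal{C}$, and $S'$ is the half-catenoid \eqref{half catenoid}.
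\end{proof}

\appendix

\section{Variations of the free energy}\label{app:variation}

In this appendix, we derive the classical second variation formula for capillary surfaces, see \cite{RS}, in the form in which it appears in \cite{EK}.

Let $\Omega$, $\Sigma$, and $n$ be as in Proposition \ref{regularity}, and write $\beta=\cos\alpha$ with $\alpha\in(0,\pi/2)$. Along $\partial\Sigma$, let $e$ be a unit tangent field, and let $\mu$ and $\eta$ be the outward co-normals of $\Sigma$ and $W(\Omega)$. Then
\begin{equation}\label{frames}
\nu=\sin\alpha\,\mu-\cos\alpha\,n\qquad\text{and}\qquad\eta=\cos\alpha\,\mu+\sin\alpha\,n.
\end{equation}
Our sign conventions are $h(\xi,\xi)=\langle\partial_\xi n,\xi\rangle$, $h_S(\xi,\xi)=\langle\partial_\xi\nu,\xi\rangle$, and $k=\langle\partial_e\mu,e\rangle$.

Given $f\in C^\infty(\Sigma)$, choose a smooth compactly supported vector field $V$ on $\bar M$ that is tangent to $S$ and satisfies $\langle V,n\rangle=f$ on $\Sigma$ and $V=f\eta/\sin\alpha$ on $\partial\Sigma$. Let $F_s$ and $\Sigma(s)$ be the images of $\Omega$ and $\Sigma$ under the flow of $V$.

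\begin{lem}\label{variation}
With $Q$ as in \eqref{Q}, we have, at $s=0$,
\[
\frac{d}{ds}\,w(F_s)=\frac{1}{\sqrt{1-\beta^2}}\int_{\partial\Sigma}f,\qquad\frac{d}{ds}\,J_\beta(F_s)=0,\qquad\frac{d^2}{ds^2}\,J_\beta(F_s)=Q(f).
\]
\end{lem}

\begin{proof}
Since $V$ is tangent to $S$, we have $\langle V,\mu\rangle=-\langle n,\nu\rangle\langle V,\eta\rangle$ on $\partial\Sigma(s)$. The first variation formula gives $\frac{d}{ds}w(F_s)=\int_{\partial\Sigma(s)}\langle V,\eta\rangle$ and
\begin{equation}\label{first variation}
\frac{d}{ds}\,J_\beta(F_s)=\int_{\Sigma(s)}H_{\Sigma(s)}\langle V,n\rangle-\int_{\partial\Sigma(s)}(\langle n,\nu\rangle+\beta)\langle V,\eta\rangle.
\end{equation}
Both $H_{\Sigma(s)}$ and $\langle n,\nu\rangle+\beta$ vanish at $s=0$, which proves the first two identities. At $s=0$, the derivative of $H_{\Sigma(s)}$ is $-\Delta f-|h|^2f$. On $\partial\Sigma$, the derivatives of $n$ and $\nu$ are $-\nabla f+f\cot\alpha\,\partial_\mu n$ and $f\,\partial_\eta\nu/\sin\alpha$, so that
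\[
\frac{d}{ds}\langle n,\nu\rangle=-\sin\alpha\,\partial_\mu f+\big(\cos\alpha\,h(\mu,\mu)+h_S(\eta,\eta)\big)f.
\]
Differentiating the first identity in \eqref{frames} along $e$ and using that $\Sigma$ is minimal, we find $h_S(e,e)=k\sin\alpha+\cos\alpha\,h(\mu,\mu)$. The expression in parentheses therefore equals $H-k\sin\alpha$. Differentiating \eqref{first variation} now gives
\[
\frac{d^2}{ds^2}\,J_\beta(F_s)=-\int_\Sigma f\,(\Delta f+|h|^2f)+\int_{\partial\Sigma}f\,\Big(\partial_\mu f+kf-\frac{H}{\sin\alpha}\,f\Big)=Q(f).\qedhere
\]
\end{proof}

\section{Background on sets of finite perimeter}\label{app:perimeter}

In this appendix, we record what we need from geometric measure theory, in the notation of Section \ref{sec:existence}. For $F,F'\in\mathcal{F}$, we have
\begin{equation}\label{submodular}
\begin{gathered}
A(F\cap F')+A(F\cup F')\leq A(F)+A(F'),\\
W(F\cap F')=W(F)\cap W(F'),\qquad W(F\cup F')=W(F)\cup W(F'),
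\end{gathered}
\end{equation}
where the identities hold up to sets of zero area; see \cite[Lemma 12.22 and Theorem 16.3]{Maggi}. The following lemma is also standard; cp.~\cite[\S19.1]{Maggi}.

\begin{lem}\label{lsc}
Let $\beta\in[0,1)$. On the sets in $\mathcal{F}$ that lie in a given ball, $J_\beta$ is bounded below and lower semicontinuous with respect to $L^1$-convergence, and its sublevel sets are compact.
\end{lem}

\begin{proof}
Let $B$ be an open ball that contains $\bar\Omega_0$ and the closure of the given ball. Writing $P(\,\cdot\,;U)$ for the perimeter in an open set $U$, we have
\[
J_\beta(F)=(1-\beta)\,P(F;M)+\beta\,P(M\setminus F;B)-\beta\,|S'\cap B|.
\]
Both perimeters are nonnegative and lower semicontinuous. Since $P(F;\mathbb{R}^3)\leq P(F;M)+|S\cap B|$, the compactness theorem for sets of finite perimeter applies to the sublevel sets.
\end{proof}

The regularity theorem below is due to J.~Taylor \cite{Taylor}. Another proof has been given by G.~De~Philippis and F.~Maggi. We refer to \cite[Theorem 1.2 and Corollary 1.4]{DPM}, to \cite[Theorem 1.10]{DPM} for the local formulation, and to \cite[Remarks 1.5 and 1.6]{DPM} for interior and higher regularity.

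\begin{thm}\label{taylor}
Let $M\subset\mathbb{R}^3$ be an open set with smooth boundary $S$ and outward unit normal $\nu$. Let $\beta\in(-1,1)$, and let $g$ be a bounded Lipschitz function on $\bar M$. Suppose that $\Omega$ minimizes
\[
F\mapsto|M\cap\partial^*F|-\beta\,|S\cap\partial^*F|+\int_Fg
\]
among bounded sets $F\subset M$ of finite perimeter. After a modification on a null set, $\Omega$ is open and $\Sigma=\overline{M\cap\partial\Omega}=\overline{M\cap\partial^*\Omega}$ has the following properties.
\begin{itemize}
\item[$\circ$] $\Sigma$ is an embedded surface of class $C^{1,\kappa}$, for some $\kappa>0$, with boundary $\partial\Sigma=\Sigma\cap S$.
\item[$\circ$] With respect to the unit normal $n$ pointing out of $\Omega$, the weak mean curvature of $\Sigma$ is $-g$, and $\langle n,\nu\rangle=-\beta$ on $\partial\Sigma$.
\end{itemize}
In particular, if $g=0$ on $\Sigma$, then $\Sigma$ is smooth up to the boundary by elliptic regularity.
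\end{thm}

\end{document}
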